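\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\MM}{\mathfrak M}
\newcommand{\NN}{\mathfrak N}
\newcommand{\PPP}{\mathscr P}
\newcommand{\UUU}{\mathscr U}
\newcommand{\HHH}{\mathcal H}
\newcommand{\KKK}{\mathcal K}
\newcommand{\BBB}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Isometric embeddings of Grassmann spaces]{Isometric embeddings of Grassmann spaces into noncommutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
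Let $0<p<\infty$ and $p\neq2$. We show that every isometry from a Grassmann space of a semifinite factor into a tracial noncommutative $L^p$-space is a translate of a weighted Jordan *-homomorphism, unless the Grassmann space is a projective space. Neither surjectivity nor linearity is assumed. We prove a parallel result for unitary groups, and we describe all $L^p$-isometries between Grassmann spaces with the same trace value, projective spaces included.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Wigner's theorem says that the distances between rank-one projections determine the Jordan structure of $\BBB(\HHH)$, and it remains true for maps that are not onto. Its extensions to von Neumann algebras mostly need surjectivity. In this paper we remove that assumption for the $L^p$-metrics. We also remove the assumption that the values of the map are projections or unitaries.

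Throughout, $\MM$ and $\NN$ are von Neumann algebras with normal semifinite faithful traces $\tau$ and $\nu$, and $0<p<\infty$. We write $L^p(\NN)$ for the space of $\nu$-measurable operators $x$ with $\|x\|_p^p=\nu(|x|^p)<\infty$. A map $\phi$ is an \emph{$L^p$-isometry} if $\|\phi(x)-\phi(y)\|_p=\|x-y\|_p$ on its domain. The unitary group of $\MM$ is $\UUU(\MM)$. For $0<c<\tau(I)$, the Grassmann space $\PPP_c(\MM)$ consists of the projections of trace $c$, and we always assume that it is nonempty.

Surjective isometries of Grassmann spaces for the operator norm were studied by Geh\'er and \v Semrl \cite{GS} and by Mori \cite{Mori}. Surjective $L^p$-isometries were studied in type II factors by Shi, Shen, Gu and Ma \cite{SSGM}. Qian, Shen, Shi, Wu and Yuan \cite{QSSWY} then determined the surjective $L^p$-isometries $\PPP_c(\MM)\to\PPP_c(\NN)$ for semifinite factors, as well as those between unitary groups of finite factors. Without surjectivity, two cases have been settled for maps of a Grassmann space into itself. The case $p=2$ is due to Geh\'er \cite{Ge} for $\BBB(\HHH)$, following Moln\'ar \cite{Mo}, and to Qian, Wang, Wu and Yuan \cite{QWWY} for semifinite factors with $2c\neq\tau(I)$. The case of $\BBB(\HHH)$, for all $0<p\le\infty$, was recently settled by Plevnik and Rani \cite{PR}.

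Our results are modelled on Yeadon's description of linear isometries between $L^p$-spaces \cite{Ye}. We call $(W,B,J)$ a \emph{Yeadon triple} if $J:\MM\to\NN$ is a normal Jordan *-homomorphism, $W\in\NN$ satisfies $W^*W=J(I)$, and $B$ is a positive self-adjoint operator affiliated with $\NN$, with support $J(I)$ and commuting with $J(\MM)$, such that
\[
 \nu(B^pJ(A))=\tau(A),\qquad 0\le A\in\MM .
\]
In Section \ref{sec:U} we prove the following theorem on unitary groups.

\begin{theorem}\label{thm:U}
Let $p\neq2$ and $\tau(I)=1$.
\begin{enumerate}
\item Suppose that $\MM$ has no abelian direct summand. A map $\psi:\UUU(\MM)\to L^p(\NN)$ is an $L^p$-isometry if and only if
\begin{equation}\label{eq:U}
 \psi(U)=X_0+WB\big(ZJ(U)+(I-Z)J(U^*)\big),\qquad U\in\UUU(\MM),
\end{equation}
where $X_0\in L^p(\NN)$, $(W,B,J)$ is a Yeadon triple, and $Z\le J(I)$ is a projection in $\NN$ commuting with $B$ and $J(\MM)$.
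\item If $\nu(I)=1$, then, with no restriction on the summands of $\MM$, every $L^p$-isometry $\psi:\UUU(\MM)\to\UUU(\NN)$ has the form \eqref{eq:U} with $X_0=0$ and $B=J(I)=I$.
\end{enumerate}
\end{theorem}

When $\MM$ is a factor, we say that $\PPP_c(\MM)$ has \emph{higher rank} if neither $P$ nor $I-P$ is a minimal projection for $P\in\PPP_c(\MM)$. This always holds in type II. In type I it excludes only the projective spaces. The next theorem is our main result. It is proved in Section \ref{sec:G}, together with Theorem \ref{thm:GG}.

\begin{theorem}\label{thm:G}
Let $p\neq2$, let $\MM$ be a factor, and suppose that $\PPP_c(\MM)$ has higher rank. A map $\phi:\PPP_c(\MM)\to L^p(\NN)$ is an $L^p$-isometry if and only if there are $X_0\in L^p(\NN)$ and a Yeadon triple $(W,B,J)$ such that
\[
 \phi(P)=X_0+WBJ(P),\qquad P\in\PPP_c(\MM).
\]
\end{theorem}

For maps between Grassmann spaces no condition on the rank is needed.

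\begin{theorem}\label{thm:GG}
Let $\MM$ be a factor, let $\nu(I)=\tau(I)\in(0,\infty]$, and let $\phi:\PPP_c(\MM)\to\PPP_c(\NN)$ be an $L^p$-isometry.
\begin{enumerate}
\item If $2c\neq\tau(I)$, there is a normal Jordan *-homomorphism $J:\MM\to\NN$ with $\nu\circ J=\tau$ and $\phi(P)=J(P)$ for all $P\in\PPP_c(\MM)$.
\item If $2c=\tau(I)$ and $p\neq2$, there are such a map $J$ and a projection $Z\in\NN$ commuting with $J(\MM)$ such that
\[
 \phi(P)=ZJ(P)+(I-Z)(I-J(P)),\qquad P\in\PPP_c(\MM).
\]
\end{enumerate}
\end{theorem}

The restrictions on $p$, on the rank and on abelian summands are all necessary; see Remarks \ref{rem:U} and \ref{rem:G}. Theorems \ref{thm:U}(2) and \ref{thm:GG} are the nonsurjective forms of Theorems 1.1--1.3 of \cite{QSSWY}, and $\NN$ need not be a factor. Theorem \ref{thm:GG} contains the result of \cite{PR} for finite $p$, apart from the case $p=2$, $\dim\HHH=2c$, treated in \cite{Ge}. We do not consider $p=\infty$. To our knowledge, no earlier result allows an arbitrary $L^p$-space as the target.

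The main tool, proved in Section \ref{sec:R}, is that an isometry from an $\ell^p$-product of two homogeneous curves into $L^p(\NN)$ is a sum of two maps with disjoint increments. For $p<2$ this is the equality case of a four-point inequality, in the spirit of Enflo's roundness \cite{En}. For $p>2$ it requires a second-order argument. The passage from disjointness to Jordan structure follows Yeadon \cite{Ye} and uses the Mackey--Gleason theorem \cite{BW}.

\section{Rectangles in noncommutative $L^p$-spaces}\label{sec:R}

Let $l(x)$ and $r(x)$ be the left and right supports of $x$. We call $x$ and $y$ \emph{disjoint}, and write $x\perp y$, if $x^*y=xy^*=0$. In that case $|x\pm y|=|x|+|y|$ and $(x+y)r(x)=x$. We use Clarkson's inequality
\begin{equation}\label{eq:clarkson}
 \|x+y\|_p^p+\|x-y\|_p^p\le2\|x\|_p^p+2\|y\|_p^p\qquad(0<p\le2),
\end{equation}
which is reversed for $p\ge2$ \cite{FK}. For every $p\neq2$, equality holds if and only if $x\perp y$ \cite[Theorem A.1]{RX}.

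\begin{theorem}\label{thm:split}
Let $p\neq2$, and let $f:\R^2\to L^p(\NN)$ satisfy
\[
 \|f(x)-f(y)\|_p^p=\rho_1(x_1-y_1)+\rho_2(x_2-y_2),
\]
where $\rho_1,\rho_2$ are even functions vanishing at $0$. If $p>2$, assume also that $\rho_i(h)=|h|^p(\lambda_i+O(h^2))$ as $h\to0$. Then, for all $s,t$,
\[
 f(s,t)-f(0,t)=f(s,0)-f(0,0)\ \perp\ f(0,t)-f(0,0).
\]
\end{theorem}

Only the equality needs proof. Once it holds, the two increments $a,b$ satisfy $\|a\pm b\|_p^p=\|a\|_p^p+\|b\|_p^p$, so they are disjoint.

\subsection{The $p<2$ case}

\begin{proof}[\bf Proof of Theorem \ref{thm:split} $(p<2)$]
For $j=0,1$ put $a_j=f(s,jt)-f(0,jt)$ and $b_j=f(js,t)-f(js,0)$. Then $a_1-a_0=b_1-b_0$, and we must show that this element is zero.

Let $1\le p<2$, $a=(a_0+a_1)/2$ and $b=(b_0+b_1)/2$. The elements $a\pm b$ are the diagonals of the quadrilateral, so
\[
 2\rho_1(s)+2\rho_2(t)=\|a+b\|_p^p+\|a-b\|_p^p\le2\|a\|_p^p+2\|b\|_p^p\le2\rho_1(s)+2\rho_2(t).
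\]
Hence $a\perp b$, $\|a\|_p=\|a_j\|_p$ and $\|b\|_p=\|b_j\|_p$. If $p>1$, strict convexity gives $a_0=a_1$. If $p=1$, let $a=w|a|$ be the polar decomposition. Then $\nu(w^*a_j)=\|a_j\|_1$, and equality in the Cauchy--Schwarz inequality gives $a_j=w|a_j|$. Thus $l(a_j)\le l(a)$, and likewise $l(b_j)\le l(b)$. Since $l(a)l(b)=0$, we get $a_1-a_0=b_1-b_0=0$.

Let $p<1$. We claim that $\|x+y\|_p^p=\|x\|_p^p+\|y\|_p^p$ implies $x\perp y$. Write $x=v|x|$ and $y=w|y|$. Then $x+y=RC$, where $R$ is the row $(v|x|^{1/2},w|y|^{1/2})$ and $C$ is the column with entries $|x|^{1/2},|y|^{1/2}$. Regard them as elements of $L^{2p}(M_2(\NN))$. Changing the sign of an entry does not change their norms. So \eqref{eq:clarkson}, with exponent $2p$, shows that $\|R\|_{2p}^{2p}$ and $\|C\|_{2p}^{2p}$ are at most $\|x\|_p^p+\|y\|_p^p$. By H\"older's inequality both bounds are attained. The equality case of \eqref{eq:clarkson} gives $|x|^{1/2}v^*w|y|^{1/2}=0$ and $|x|^{1/2}|y|^{1/2}=0$, which proves the claim.

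For all $i,j$, one of $a_i\pm b_j$ is a diagonal, so $a_i\perp b_j$ by the claim. Thus $a_1-a_0=b_1-b_0$ is disjoint from itself, and it vanishes.
\end{proof}

\subsection{The $p>2$ case}

In this subsection all elements of $L^p(\NN)$ are self-adjoint. The constants in $\lesssim$ and $\asymp$ depend only on $p$. Put $q=p/2-1$, $u^{[s]}=\sgn(u)|u|^s$, and
\begin{gather*}
 \beta(u,v)=\|v\|_p^p-\|u\|_p^p-p\,\nu\big(u^{[p-1]}(v-u)\big),\\
 \delta(u,v)=\big\|u^{[p/2]}-v^{[p/2]}\big\|_2,\qquad N_u(w)=\big\||u|^qw\big\|_2^2+\|w\|_p^p .
\end{gather*}
The metric $\delta$ is complete. The function $N_u$ is convex, and $N_u(w+w')\lesssim N_u(w)+N_u(w')$. We need Ando's inequality in the form
\begin{equation}\label{eq:ando}
 \|a^\theta-b^\theta\|_{2/\theta}\le\|a-b\|_2^\theta,\qquad 0\le a,b\in L^2(\NN),\quad 0<\theta<1;
\end{equation}
see \cite{DD}.

\begin{lemma}\label{lem:breg}
We have $\beta(u,v)\asymp\delta(u,v)^2\asymp N_u(v-u)$.
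\end{lemma}

\begin{proof}
For real numbers, homogeneity and Taylor's formula give
\[
 |\mu|^p-|\lambda|^p-p\lambda^{[p-1]}(\mu-\lambda)\asymp(\mu^{[p/2]}-\lambda^{[p/2]})^2\asymp(|\lambda|^{2q}+|\mu|^{2q})(\mu-\lambda)^2 .
\]
We transfer this to operators as in Klein's inequality. Suppose that $u=\sum\lambda_ie_i$ and $v=\sum\mu_jf_j$ are finite spectral decompositions in a corner of finite trace. Multiply the estimate for $(\lambda_i,\mu_j)$ by $\nu(e_if_j)\ge0$ and sum. With $w=v-u$ and $\delta=\delta(u,v)$, we get
\[
 \beta(u,v)\asymp\delta^2\asymp\big\||u|^qw\big\|_2^2+\big\||v|^qw\big\|_2^2 .
\]
This extends to all $u,v$ by spectral approximation. The same argument shows that the modulus and the positive and negative parts are $1$-Lipschitz on self-adjoint elements of $L^2(\NN)$. Hence \eqref{eq:ando} yields $\|w\|_p\le2\delta^{2/p}$ and $\||v|^q-|u|^q\|_{p/q}\le\delta^{1-2/p}$. The first bound gives $N_u(w)\lesssim\delta^2$. The second, with H\"older's inequality, gives $\delta\lesssim\||u|^qw\|_2+\delta^{1-2/p}\|w\|_p$, and therefore $\delta^2\lesssim N_u(w)$.
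\end{proof}

\begin{lemma}\label{lem:reg}
Let $\gamma:\R\to L^p(\NN)$ satisfy $\|\gamma(t+h)-\gamma(t)\|_p^p=|h|^p(\lambda+O(h^2))$ uniformly in $t$. For an interval $\Delta=[s,t]$ put $m_\Delta=(\gamma(t)-\gamma(s))/(t-s)$. Then $\gamma$ is differentiable, and $\delta(\gamma'(t),m_\Delta)\le C|\Delta|$ for all short intervals $\Delta\ni t$. Here $C$ depends only on $p$ and the error bound. In particular, $\gamma'$ is Lipschitz for $\delta$.
\end{lemma}

\begin{proof}
If $\Delta$ is partitioned into intervals $\Delta_i$ of relative lengths $\theta_i$, then $m_\Delta=\sum\theta_im_{\Delta_i}$. Thus
\[
 \sum\theta_i\,\beta(m_\Delta,m_{\Delta_i})=\sum\theta_i\|m_{\Delta_i}\|_p^p-\|m_\Delta\|_p^p=O(|\Delta|^2).
\]
By Lemma \ref{lem:breg}, $\delta(m_\Delta,m_{\Delta'})=O(|\Delta|)$ when $\Delta'\subset\Delta$ and $|\Delta'|\ge|\Delta|/2$. Summing a geometric series gives the same bound for all $\Delta'\subset\Delta$. So $m_\Delta$ converges for $\delta$, and hence in $L^p$, as $\Delta$ shrinks to $t$. The estimate passes to the limit.
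\end{proof}

\begin{lemma}\label{lem:ae}
Let $u:\R\to L^p(\NN)$ be Lipschitz for $\delta$. For almost every $t$,
\[
 \beta\Big(u(t),\frac1{2h}\int_{-h}^hu(t+s)\,ds\Big)=o(h^2)\qquad(h\to0).
\]
\end{lemma}

\begin{proof}
The curve $\alpha(s)=u(s)^{[p/2]}$ and its positive and negative parts $\alpha_\pm(s)$ are Lipschitz in the Hilbert space $L^2(\NN)$. They are therefore differentiable almost everywhere. Consider a point of differentiability, say $t=0$. Write $u=u(0)$, $\alpha=\alpha(0)$, $Y=\alpha'(0)$ and $e=I-r(u)$. The curves $e\alpha_\pm(s)e$ are positive and vanish at $0$, so $eYe=0$.

We claim that $Y$ is an $L^2$-limit of elements $[K,\alpha]+D\alpha$, where $K=-K^*$ and $D=D^*$ belong to $\NN$ and $D$ commutes with $\alpha$. Suppose that a self-adjoint $Y'\in L^2(\NN)$ is orthogonal to all these elements. Varying $K$ gives $[\alpha,Y']=0$. Taking $D=\sgn(Y'\alpha)$ then gives $Y'\alpha=0$. So $Y'=eY'e$ is orthogonal to $Y$, and the claim follows.

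Given $\varepsilon>0$, choose $K,D$ with $\|Y-[K,\alpha]-D\alpha\|_2<\varepsilon$, and put
\[
 v(s)=e^{sK}e^{2sD/p}u\,e^{-sK},\qquad w(s)=u(s)-v(s).
\]
Since $v(s)^{[p/2]}=e^{sK}e^{sD}\alpha e^{-sK}$, we have $\delta(v(s),u(s))\le\varepsilon|s|$ for small $s$. Hence $N_{v(s)}(w(s))\lesssim\varepsilon^2s^2$. The formula for $v$ also gives $\||v(s)|^q-|u|^q\|_{p/q}=O(s)$. Therefore $\|(|v(s)|^q-|u|^q)w(s)\|_2=o(s)$, and $N_u(w(s))\lesssim\varepsilon^2s^2$ for small $s$. By convexity, the mean $\bar w$ of $w$ over $[-h,h]$ satisfies $N_u(\bar w)\lesssim\varepsilon^2h^2$. As $v$ is smooth in $L^p$, its mean $\bar v$ satisfies $\|\bar v-u\|_p=O(h^2)$, so $N_u(\bar v-u)=O(h^4)$. Lemma \ref{lem:breg} now gives $\limsup_{h\to0}h^{-2}\beta(u,\bar v+\bar w)\lesssim\varepsilon^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:split} $(p>2)$]
Replacing $f$ by $2^{-1/p}\begin{psmallmatrix}0&f\\f^*&0\end{psmallmatrix}$, we may assume that $f$ is self-adjoint. Lemma \ref{lem:reg} applies to $f$ on every line. The partial derivatives $f_1,f_2$ are uniform limits of difference quotients, so $f$ is $C^1$. Moreover $\|f_1\pm f_2\|_p^p=\lambda_1+\lambda_2=\|f_1\|_p^p+\|f_2\|_p^p$. Thus $f_1(x)\perp f_2(x)$ at every point.

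Fix $x\in\R^2$ and $h>0$, and put
\[
 a_\pm=\frac{f(x+(h,\pm h))-f(x+(-h,\pm h))}{2h},\qquad
 b_\pm=\frac{f(x+(\pm h,h))-f(x+(\pm h,-h))}{2h}.
\]
Let $a=(a_++a_-)/2$ and $b=(b_++b_-)/2$. Then $a\pm b$ is the mean of $f_1\pm f_2$ along the diagonal $\{x+(s,\pm s):|s|\le h\}$. The hypothesis gives
\[
 \sum_\pm\|a\pm b\|_p^p=\sum_\pm\big(\|a_\pm\|_p^p+\|b_\pm\|_p^p\big).
\]
Evaluate $f_1,f_2$ at $x$. By disjointness, $(f_1\pm f_2)^{[p-1]}=f_1^{[p-1]}\pm f_2^{[p-1]}$. Expanding the definition of $\beta$, we obtain
\begin{align*}
 \sum_\pm\big(\beta(a,a_\pm)+\beta(b,b_\pm)\big)
 &=\|a+b\|_p^p+\|a-b\|_p^p-2\|a\|_p^p-2\|b\|_p^p\\
 &=\sum_\pm\beta(f_1\pm f_2,a\pm b)-2\beta(f_1,a)-2\beta(f_2,b).
\end{align*}
Consequently
\begin{equation}\label{eq:key}
 \delta(a_+,a_-)^2\lesssim\sum_\pm\beta\big(f_1(x)\pm f_2(x),\,a\pm b\big).
\end{equation}
The right side is $O(h^2)$ uniformly in $x$, by Lemma \ref{lem:reg}. It is $o(h^2)$ for almost every $x$, by Lemma \ref{lem:ae} on the diagonal lines and Fubini's theorem.

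Let $g_h(x)=\big((f(x+(h,0))-f(x-(h,0)))/2h\big)^{[p/2]}$. By \eqref{eq:key} and dominated convergence,
\[
 \int_\Omega\|g_h(x+(0,h))-g_h(x-(0,h))\|_2\,dx=o(h)
\]
for every bounded open set $\Omega$. Fix $t>0$, take $h=t/2n$, and add $n$ translates of this estimate, applied to a larger set. We find that $\int_\Omega\|g_h(x+(0,t))-g_h(x)\|_2\,dx\to0$ as $n\to\infty$. Since $g_h\to f_1^{[p/2]}$ uniformly, $f_1(x+(0,t))=f_1(x)$ for all $x$. Integration in the first variable completes the proof.
\end{proof}

We shall use Theorem \ref{thm:split} through the following lemma.

\begin{lemma}\label{lem:rect}
Let $p\neq2$. Let $\mathscr X$ be $\UUU(\MM)$ with $\tau(I)=1$, or $\PPP_c(\MM)$ with $\MM$ a factor, and let $\phi:\mathscr X\to L^p(\NN)$ be an $L^p$-isometry. If $v_i\perp w_j$ and $v_i+w_j\in\mathscr X$ for $i,j\in\{0,1\}$, then
\[
 \phi(v_1+w_1)-\phi(v_0+w_1)=\phi(v_1+w_0)-\phi(v_0+w_0)\ \perp\ \phi(v_0+w_1)-\phi(v_0+w_0).
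\]
\end{lemma}

\begin{proof}
In the unitary case, $v_0$ and $v_1$ are partial isometries with the same supports. Join them by $v_s=v_0e^{sK}$, where $K$ is skew-adjoint in $r(v_0)\MM r(v_0)$. In the other case they are projections of equal trace. Join them by $v_s=e^{sK}v_0e^{-sK}$, where $K$ is skew-adjoint in the finite factor $(v_0\vee v_1)\MM(v_0\vee v_1)$. In both cases $\|v_{s+h}-v_s\|_p^p$ is independent of $s$. For $p>2$ it equals
\[
 \|v_{h/2}-v_{-h/2}\|_p^p=\|hv_0'+O(h^3)\|_p^p=|h|^p(\|v_0'\|_p^p+O(h^2)),
\]
where $v_0'$ is the derivative at $0$. Define $w_t$ in the same way, and apply Theorem \ref{thm:split} to $f(s,t)=\phi(v_s+w_t)$.
\end{proof}

\section{$L^p$-isometries of unitaries in finite von Neumann algebras}\label{sec:U}

In this section $p\neq2$ and $\tau(I)=1$. Recall that a bounded linear map sending projections to projections is a Jordan *-homomorphism. The first lemma uses Jensen's inequality in a way related to \cite[Lemma 3.1]{QSSWY} and \cite[Section 4]{PR}.

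\begin{lemma}\label{lem:circle}
Let $\nu(I)=1$, and let $\gamma:\T\to\UUU(\NN)$ satisfy $\|\gamma(z)-\gamma(w)\|_p=|z-w|$. Then $\gamma(e^{i\theta})=\cos\theta\,\gamma(1)+\sin\theta\,\gamma(i)$.
\end{lemma}

\begin{proof}
Two unitaries at distance $2$ are opposite, so $\gamma(-z)=-\gamma(z)$. Put $H=|\gamma(z)+\gamma(w)|^2/4$ and $t=|z+w|^2/4$. Then $\nu(H^{p/2})=t^{p/2}$ and $\nu((I-H)^{p/2})=(1-t)^{p/2}$. Jensen's inequality, applied to these two equations, bounds $\nu(H)$ by $t$ from opposite sides. So $\nu(H)=t$, that is, $\re\nu(\gamma(z)^*\gamma(w))=\re\bar zw$. Hence the difference of the two sides of the asserted formula has $L^2$-norm zero.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:U}(2)]
We may assume that $\psi(I)=I$. As above, $\psi(-U)=-\psi(U)$. Let $I=P_1+\dots+P_n$ be a partition into projections, and let $f(\theta)=\psi(\sum e^{i\theta_j}P_j)$. For $\epsilon\in\{\pm1\}^n$, Lemma \ref{lem:circle} applies to $e^{is}\mapsto f(\theta+s\epsilon)$. Therefore the Fourier coefficient $\hat f(k)\in L^2(\NN)$ vanishes unless $k\cdot\epsilon=\pm1$ for every $\epsilon$. This condition forces $\sum|k_j|=1$. Thus
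\[
 \psi\Big(\sum z_jP_j\Big)=\sum L_j(z_j),\qquad z_j\in\T,
\]
with real-linear maps $L_j$. Changing the signs of one or two coordinates shows that $\|L_j(z)\|_p^p=\tau(P_j)$ and $\|L_j(z)\pm L_k(w)\|_p^p=\tau(P_j)+\tau(P_k)$ for $z,w\in\T$ and $j\neq k$. So $L_j(z)\perp L_k(w)$. Since the sum is unitary, each $L_j(z)$ is a partial isometry, and $\|L_j(z)\|_2^2=\tau(P_j)$.

It follows that $\|\psi(U)-I\|_2=\|U-I\|_2$ for $U$ with finite spectrum, and by continuity for all $U$. Applying this to $\psi(V)^*\psi(V\,\cdot\,)$ shows that $\psi$ preserves real inner products in $L^2$. It therefore extends to a bounded real-linear map $\Psi:\MM\to\NN$, and $\Psi(zP_j)=L_j(z)$.

For a projection $P$, the elements $\Psi(P)$ and $\Psi(I-P)$ are disjoint and have sum $I$. So $\Psi(P)$ is a projection of trace $\tau(P)$. The complex-linear extension $J$ of the restriction of $\Psi$ to self-adjoint elements is thus a unital Jordan *-homomorphism. It preserves the trace, so it is normal. Let $K=\psi(iI)$. Since $\Psi(iP)\perp J(I-P)$ and $\Psi(i(I-P))\perp J(P)$, we have $\Psi(iP)=KJ(P)=J(P)K$. Both $K$ and $(I+K)/\sqrt2$ are unitary, so $K=i(2Z-I)$ for a projection $Z$. This gives $\Psi(A)=ZJ(A)+(I-Z)J(A^*)$.
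\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:U}(1)]
Suppose that \eqref{eq:U} holds. A central projection of $J(\MM)''$ splits $J$ into a homomorphism and an anti-homomorphism \cite{St}. Together with $Z$, it cuts $J(I)$ into four pieces $e$, and each $\nu(B^peJ(\cdot))$ is a trace. Adding their contributions shows that $\psi$ is an $L^p$-isometry.

Conversely, let $\psi$ be an $L^p$-isometry. Every partial isometry $v\in\MM$ extends to a unitary $v+v'$ with $v'\perp v$. Put
\[
 F(v)=\tfrac12\big(\psi(v+v')-\psi(-v+v')\big).
\]
By Lemma \ref{lem:rect}, $F(v)$ does not depend on $v'$, and $v_1\perp v_2$ implies $F(v_1)\perp F(v_2)$ and $F(v_1+v_2)=F(v_1)+F(v_2)$. Also $F(-v)=-F(v)$.

Every projection in $\MM$ is an orthogonal sum of two equivalent projections and an abelian one. As $\MM$ has no abelian summand, each of these pieces $P$ satisfies $P\precsim I-P$. Fix such a $P$. Choose $w$ with $w^*w=P$ and $ww^*=Q\perp P$, and put $S_z=zw+\bar zw^*$ for $z\in\T$.

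We first show that $C(U)=\psi(U)-F(U)=\frac12(\psi(U)+\psi(-U))$ is constant. For any projection $E$,
\[
 \psi(U)-\psi(U(I-2E))=2F(UE)=F(U)-F(U(I-2E)).
\]
So $C$ is invariant under right multiplication by self-adjoint unitaries. Let $U_{z,z'}=U(zP+z'Q+I-P-Q)$. Since $S_1S_z=zP+\bar zQ$, we get $C(U_{z,\bar z})=C(U)$. Now $C(U_{z,1})-C(U)$ is a combination of increments of $\psi$ in which only the summand with right support $P$ varies. In $C(U_{z,\bar z})-C(U_{z,1})$ only the complementary summand varies. By Lemma \ref{lem:rect} these two differences are disjoint. Their sum is zero, so $C(U_{z,1})=C(U)$. Hence $C$ is invariant under right multiplication by all unitaries with finite spectrum, and it is constant by continuity. After a translation, $\psi=F$ on $\UUU(\MM)$.

Next we show that $|\psi(U)|$ is constant. The operator $S_z$ is a difference of two orthogonal projections with sum $P+Q$. Therefore, for every unitary $V$,
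\[
 |F(zVw)|+|F(\bar zVw^*)|=|F(VS_z)|=|F(V(P+Q))|.
\]
Since $F(zVw)\perp F(z'Vw^*)$ for all $z,z'\in\T$, each term on the left is independent of $z$. Choosing $V$ with $Vw=UP$, we get $|F(zUP)|=|F(UP)|$. By additivity, $|\psi(UV')|=|\psi(U)|$ for every unitary $V'$ with finite spectrum, and then for every unitary $V'$. The same argument shows that $|\psi(U)^*|$ is constant.

Let $\psi(I)=WB$ be the polar decomposition. The constancy of the two moduli means that $\psi(U)=WB\psi_0(U)$, where $\psi_0(U)$ is a unitary in the algebra $\NN_0$ of elements of $r(B)\NN r(B)$ commuting with $B$. The functional $\nu(B^p\,\cdot\,)$ is a faithful normal tracial state on $\NN_0$. With respect to it, $\psi_0$ is a unital $L^p$-isometry. Part (2) now gives \eqref{eq:U}.
\end{proof}

\begin{remark}\label{rem:U}
If $\MM=\mathcal A\oplus\MM'$ with $\mathcal A\neq0$ abelian, let $\zeta$ be the coordinate function on $\T$. The map $U\oplus U'\mapsto\|\re\zeta\|_p^{-1}\re(U\otimes\zeta)\oplus U'$ is an $L^p$-isometry. It is not of the form \eqref{eq:U}, since $|\psi(U)-\psi(-U)|$ is not constant.

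For $p=2$, regard $L^2(\MM)$ as a real Hilbert space. Its tracial Clifford algebra $\NN$ carries a real-linear map $s$ with $s(\xi)^*=s(\xi)$, $s(\xi)^2=\|\xi\|_2^2I$ and $\nu(s(\xi))=0$. Then $U\mapsto s(U)$ is an $L^2$-isometry into $\UUU(\NN)$, and all its increments have scalar modulus. So Theorem \ref{thm:U}(2) fails for $p=2$ whenever $\MM\neq\C$.
\end{remark}

\section{$L^p$-isometries of the Grassmann spaces}\label{sec:G}

From now on $\MM$ is a factor. The first lemma is a version of Yeadon's construction \cite{Ye} that does not assume linearity. We use the Mackey--Gleason theorem \cite{BW}: if a von Neumann algebra has no type $\mathrm I_2$ summand, then every bounded orthogonally additive map from its projections into a Banach space has a bounded linear extension.

\begin{lemma}\label{lem:yeadon}
Suppose that $\MM$ is not of type $\mathrm I_2$. Let $T$ map the finite projections of $\MM$ into $L^p(\NN)$. Assume that $\|T(E)\|_p^p=\tau(E)$, and that $E\perp F$ implies $T(E)\perp T(F)$ and $T(E+F)=T(E)+T(F)$. Then $T(E)=WBJ(E)$ for a Yeadon triple $(W,B,J)$.
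\end{lemma}

\begin{proof}
For any projection $E$, let $J(E)$ be the supremum of $r(T(G))$ over the finite projections $G\le E$. If $E\perp F$, then $J(E)\perp J(F)$. A finite $G\le E+F$ lies under the sum of the finite projections $l(EG)\le E$ and $l(FG)\le F$, so $J(E+F)=J(E)+J(F)$. Thus $J$ extends to a bounded linear map, which is a Jordan *-homomorphism.

For finite $E$, let $T(E)=W_EB_E$ be the polar decomposition. If $G\le E$, disjointness gives $W_G=W_EJ(G)$ and $B_G=B_EJ(G)=J(G)B_E$. Hence $\nu(B_E^pJ(G))=\tau(G)$. By linearity and continuity,
\[
 \nu(B_E^pJ(A))=\nu(B_E^pJ(EAE))=\tau(EAE),\qquad A\in\MM.
\]
If $A_i\downarrow0$, it follows that $J(E)(\inf J(A_i))J(E)=0$ for all finite $E$. Since $J(E)\uparrow J(I)$, the map $J$ is normal. Let $W$ be the strong limit of the net $(W_E)$. Let $B$ have spectral projections $1_S(B)=\sup_E1_S(B_E)$ for Borel sets $S\subset(0,\infty)$. These commute with $J(G)$ for all finite $G$, and hence with $J(\MM)$. The displayed identity gives $\nu(B^pJ(A))=\tau(A)$ for $A\ge0$.
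\end{proof}

Three pairwise disjoint elements are determined by their differences, because
\begin{equation}\label{eq:three}
 t_1=(t_1-t_3)\,r(t_1-t_2).
\end{equation}
The next lemma is the corresponding existence statement.

\begin{lemma}\label{lem:four}
Let $x_1,\dots,x_4\in L^p(\NN)$ satisfy $x_i-x_j\perp x_k-x_m$ whenever $i,j,k,m$ are distinct. Then there are pairwise disjoint $t_1,\dots,t_4$ with $t_i-t_j=x_i-x_j$.
\end{lemma}

\begin{proof}
Put $d_{ij}=x_i-x_j$, $r_{ij}=r(d_{ij})$ and $y=d_{13}+d_{24}=d_{14}+d_{23}$. Then $r(y)=r_{13}+r_{24}=r_{14}+r_{23}$. These four projections commute with $|y|$, and $d_{ij}=yr_{ij}$ for each of them. With $s=r_{14}-r_{23}$ and $s'=r_{13}-r_{24}$, we have
\[
 ys=d_{12}+d_{34},\qquad ys'=d_{12}-d_{34}=ys(r_{12}-r_{34}).
\]
So $ss'=r_{12}-r_{34}$ is self-adjoint, and the four projections commute with one another. The elements
\[
 t_1=yr_{13}r_{14},\quad t_2=yr_{23}r_{24},\quad t_3=-yr_{13}r_{23},\quad t_4=-yr_{14}r_{24}
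\]
are pairwise disjoint. They satisfy $t_1-t_3=d_{13}$, $t_1-t_4=d_{14}$ and $t_2-t_3=d_{23}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:G}]
The condition is sufficient, since $|WBJ(A)|^p=B^pJ(|A|^p)$ for self-adjoint $A$. Conversely, let $\phi$ be an $L^p$-isometry. Passing to $P\mapsto\phi(I-P)$ if necessary, we may assume that $2c\le\tau(I)$. Call a projection $E$ \emph{small} if $0<\tau(E)\le c/2$. By the higher rank hypothesis, every finite projection is a finite orthogonal sum of small projections of equal trace. Every auxiliary projection chosen below exists because $2c\le\tau(I)$.

\emph{Step 1: increments.} For small $E,E'$ of the same trace $d$, put
\[
 D(E,E')=\phi(E+G)-\phi(E'+G),
\]
where $G\perp E\vee E'$ has trace $c-d$. By Lemma \ref{lem:rect}, this does not depend on $G$. Using one $G$ for three projections, we get $D(E,E')+D(E',E'')=D(E,E'')$. If $F,F'$ are small, of the same trace $d'$, then
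\begin{equation}\label{eq:disj}
 E\vee E'\perp F\vee F'\quad\Longrightarrow\quad D(E,E')\perp D(F,F').
\end{equation}
To see this, choose $G$ of trace $c-d-d'$ orthogonal to all four projections, and apply Lemma \ref{lem:rect} to $E,E',F+G,F'+G$.

\emph{Step 2: small projections.} Let $E_1,\dots,E_4$ be mutually orthogonal small projections of trace $d$. Lemma \ref{lem:four} provides pairwise disjoint $t_i$ with $D(E_i,E_j)=t_i-t_j$. By \eqref{eq:three},
\[
 t_1=D(E_1,E_3)\,r(D(E_1,E_2)).
\]
Replacing $E_3$ by another $E_3'\perp E_1+E_2$ changes the first factor by $D(E_3,E_3')$, which is disjoint from $D(E_1,E_2)$. So $t_1$ depends only on $(E_1,E_2)$. By symmetry, the pair $(E_1,E_3)$ gives the same value. For any two choices of $E_2$, there is an $E_3$ orthogonal to both and to $E_1$. Hence $t_1$ depends only on $E_1$, and we denote it by $T(E_1)$.

We have $D(E,E')=T(E)-T(E')$ for orthogonal pairs. Inserting a third projection orthogonal to both extends this to all pairs. The equations $\|t_i\|_p^p+\|t_j\|_p^p=2d$ give $\|T(E)\|_p^p=\tau(E)$. If $E\perp F$ are small, choose copies $E',F'$ such that all four projections are orthogonal. The supports of $T(E)$ and $T(F)$ lie under those of $D(E,E')$ and $D(F,F')$. So \eqref{eq:disj} gives $T(E)\perp T(F)$.

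Suppose that $E+F$ is also small, and take three mutually orthogonal copies $E_i+F_i$ of it, the first being $E+F$. Replacing one summand at a time gives $D(E_i+F_i,E_j+F_j)=D(E_i,E_j)+D(F_i,F_j)$. The pairwise disjoint triples $T(E_i+F_i)$ and $T(E_i)+T(F_i)$ thus have the same differences. By \eqref{eq:three}, $T(E+F)=T(E)+T(F)$.

\emph{Step 3: finite projections.} We show that, for a finite orthogonal family of small projections, $\sum T(E_i)$ depends only on $E=\sum E_i$. Suppose first that $\tau(E)=c$, and let $E=\sum F_j$ be a second decomposition. After subdividing both, we may assume that $\tau(E_i)=\tau(F_i)$ for all $i$. Choose $E'=\sum E_i'\perp E$ with the same traces. Replacing one summand at a time gives
\[
 \sum\big(T(E_i)-T(E_i')\big)=\phi(E)-\phi(E')=\sum\big(T(F_i)-T(E_i')\big),
\]
as required. The case $\tau(E)<c$ follows by adding the same summands to both families.

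In general, let $G\le E_1+\dots+E_m$ be small. We claim that the family can be changed into one containing $G$, without changing $\sum E_i$ or $\sum T(E_i)$. For $m\le2$ this is the case already proved. For $m>2$, the projection $G_1=l((E_1+E_2)G)$ is small or zero. Decompose $E_1+E_2$ into $G_1$ and other small projections. Then $G\le G_1+E_3+\dots+E_m$, and induction proves the claim. Applying the claim successively to the members of a second decomposition shows that the two sums agree.

So $T$ extends to all finite projections, and Lemma \ref{lem:yeadon} gives $T(E)=WBJ(E)$.

\emph{Step 4: the translation.} By Step 2, $\phi(P)-T(P)$ does not change when a small $E\le P$ is replaced by a projection $E'\perp P-E$ of the same trace. Such moves connect $P$ to any $P'\in\PPP_c(\MM)$. Indeed, write $P'=E_1'+\dots+E_k'$ with small summands of trace $d=c/k$. Suppose that $G=E_1'+\dots+E_j'\le P$, where $0\le j<k$. Then $(P-G)\wedge(I-E_{j+1}')$ contains a projection $R$ of trace $c-(j+1)d$, and we replace $P-G-R$ by $E_{j+1}'$. After $k$ moves we reach $P'$. Hence $\phi-T$ is constant on $\PPP_c(\MM)$.
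\end{proof}

We turn to Theorem \ref{thm:GG}. For $P,Q\in\PPP_c(\NN)$, we have $(P-Q)^2=(P-PQP)+(I-P)Q(I-P)$. The operators $PQP$ and $QPQ$ have the same moments, so
\begin{equation}\label{eq:dist}
 \|P-Q\|_p^p=2\nu\big((P-PQP)^{p/2}\big).
\end{equation}
In particular, $P\perp Q$ if and only if $\|P-Q\|_p^p=2c$.

Projective spaces need a separate argument. Let $P_x$ be the rank-one projection onto the span of a unit vector $x$. We use the complex form of Schoenberg's theorem \cite{CR}: if $\kappa$ is continuous and $\kappa(|\ip xy|^2)$ is a positive definite kernel on the unit sphere of an infinite-dimensional complex inner product space, then $\kappa(t)=\sum_{k\ge0}a_kt^k$ with $a_k\ge0$.

\begin{lemma}\label{lem:rankone}
Let $p\neq2$, let $\MM=\BBB(\HHH)$ with its usual trace, and let $\nu(I)=\tau(I)$. If $P_x\mapsto Q_x$ is an $L^p$-isometry from $\PPP_1(\MM)$ into $\PPP_1(\NN)$, then $\nu(Q_xQ_y)=|\ip xy|^2$.
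\end{lemma}

\begin{proof}
Write $t=|\ip xy|^2$. By \eqref{eq:dist} and Jensen's inequality, $\nu(Q_xQ_y)\ge t$ if $p>2$, and $\nu(Q_xQ_y)\le t$ if $p<2$. For an orthonormal basis $(x_i)$ the projections $Q_{x_i}$ are orthogonal. So $\sum_i\nu(Q_{x_i}Q_y)\le1$, with equality if $\dim\HHH<\infty$. This proves the lemma when $p>2$ or $\dim\HHH<\infty$.

Let $p<2$ and $\dim\HHH=\infty$. Write $1-(1-s)^{p/2}=\sum_{k\ge1}\gamma_ks^k$, where $\gamma_k>0$ and $\sum\gamma_k=1$. The hypothesis becomes
\begin{equation}\label{eq:mom}
 \sum_{k\ge1}\gamma_k\,\nu\big((Q_xQ_y)^k\big)=\sum_{k\ge1}\gamma_kt^k .
\end{equation}
It implies that $x\mapsto Q_x$ is continuous in $L^2$, since $\|Q_x-Q_y\|_2^2\le\|Q_x-Q_y\|_p^p$. Fix a two-dimensional subspace $V$. Let $\KKK$ be the algebraic span of an orthonormal sequence $(e_n)$ in $V^\perp$. The group $\Gamma=\bigcup_nU(n)$ acts on $\KKK$, and we let it act trivially on $V$.

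\emph{Step 1: averaging.} Consider the free nonunital *-algebra generated by projections $q_x$, indexed by the unit vectors of $V+\KKK$. For a free ultrafilter $\omega$, define
\[
 \tilde\nu(q_{x_1}\cdots q_{x_m})=\lim_{n\to\omega}\int_{U(n)}\nu(Q_{ux_1}\cdots Q_{ux_m})\,du .
\]
The integrands are bounded by $1$, and $\tilde\nu$ is a positive $\Gamma$-invariant trace. The quotient by its null ideal is a Hilbert algebra. The left von Neumann algebra of this Hilbert algebra has a normal semifinite faithful trace extending $\tilde\nu$ \cite[Part I, Chapter 6]{Dix}. The projections $q_x$ have trace $1$ and satisfy \eqref{eq:mom}, and $\tilde\nu(q_xq_y)=\nu(Q_xQ_y)$ for $x,y\in V$. We may therefore assume that $\Gamma$ acts on $\NN$ by trace-preserving automorphisms sending $Q_x$ to $Q_{ux}$. It remains to prove the conclusion on $V$.

\emph{Step 2: the conclusion holds on $\KKK$.} All vectors in this step lie in $\KKK$. By invariance and Schoenberg's theorem, $\nu(Q_xQ_y)=\sum a_kt^k$, with $a_0=0$ and $\sum a_k=1$. Thus $Q_x\mapsto\bigoplus_k\sqrt{a_k}P_x^{\otimes k}$ extends to a linear isometry for the $L^2$-norms. Under this isometry, the element
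\[
 L(x)=\lim_{\varepsilon\to0}\varepsilon^{-2}\ \operatorname*{weak-lim}_{n\to\infty}Q_{\varepsilon x+\sqrt{1-\varepsilon^2}e_n}
\]
corresponds to $\sqrt{a_1}P_x$. So $L(x)$ is positive, depends linearly on $P_x$, and satisfies $\nu(L(x)L(y))=\nu(L(x)Q_y)=a_1t$. In particular, $L(z)L(x)=L(z)Q_x=0$ if $z\perp x$. Let $R_x$ be the support of $L(x)$, and let $R=\bigvee_xR_x$. This projection is $\Gamma$-invariant.

Let $y=sx+\sqrt{1-s^2}z$, where $z\perp x$ and $s\in[-1,1]$. If $y'$ is a unit vector in the same plane orthogonal to $y$, then
\[
 h:=L(x)+L(z)=L(y)+L(y').
\]
Hence $R_y\le R_x+R_z$, and it follows that $Q_xR=Q_xR_x$. By linearity, $R_xL(y)R_x=s^2L(x)+s\sqrt{1-s^2}\,X$ for some $X$ independent of $s$. Positivity for all $s$ forces $X=0$. Since $h$ commutes with $R_x$ and $L(y)=h^{1/2}R_yh^{1/2}$, we obtain $R_xR_yR_x=s^2R_x$. Consequently, for all $x,y$,
\[
 \|Q_xRQ_y\|=\|Q_xR_xR_yQ_y\|\le\sqrt t .
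\]

Put $d_x=(I-R)Q_x(I-R)$. The kernel $\nu(d_xd_y)$ is also invariant, so it equals $\sum b_kt^k$ with $b_k\ge0$ and $\sum b_k\le1$. Since $Q_{e_n}\to0$ weakly, $b_0=0$. The formula for $L(x)$ then gives $b_1=\nu(d_xL(x))=0$. Thus $\|Q_x(I-R)Q_y\|_2^2=\nu(d_xd_y)\le t^2$. As $\|Q_yQ_x\|_2\le\sqrt t$, we get
\[
 \|Q_xQ_yQ_x\|_2\le\|Q_xRQ_y\|\,\|Q_yQ_x\|_2+\|Q_x(I-R)Q_y\|_2\le2t .
\]
So $\nu((Q_xQ_y)^k)\le4t^2$ for $k\ge2$. Comparing the terms of order $t$ in \eqref{eq:mom} gives $a_1=1$. Hence $Q_x=L(x)=R_x$ and $Q_xQ_yQ_x=tQ_x$ on $\KKK$.

\emph{Step 3: passage to $V$.} Let $y=\lambda v+\mu z$, with unit vectors $v\in V$, $z\in\KKK$, and $\lambda,\mu>0$, $\lambda^2+\mu^2=1$. Since $Q_yQ_w=0$ for $w\in\KKK$ orthogonal to $z$, we have $Q_yR=Q_yQ_z$. If $w\in\KKK$ and $|\ip wz|^2=s$, it follows that $Q_yQ_wQ_y=sQ_yQ_zQ_y$. Apply \eqref{eq:mom} to $y,w$ and compare powers of $s$. This gives $\nu((Q_yQ_z)^k)=\mu^{2k}$ for all $k$. Hence $Q_yQ_zQ_y=\mu^2Q_y$ and $Q_zQ_yQ_z=\mu^2Q_z$, and
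\[
 F_y=\lambda^{-2}(I-R)Q_y(I-R)
\]
is a projection of trace $1$. If $y'=\lambda'v'+\mu'z'$ is another such vector and $y'\perp y$, then $Q_y(I-R)Q_{y'}=-Q_yQ_zQ_{z'}Q_{y'}$. Taking $L^2$-norms gives
\[
 (\lambda\lambda')^2\nu(F_yF_{y'})=(\mu\mu')^2|\ip z{z'}|^2=(\lambda\lambda')^2|\ip v{v'}|^2 .
\]
Given unit vectors $v,v'\in V$, choose $z,z'\in\KKK$ with $\ip z{z'}=\ip v{v'}$. Put $y=\lambda v+\mu z$ and $y'=\lambda v'+\mu z'$. Both are orthogonal to $y''=\mu v-\lambda z$. So $F_y=F_{y''}$ and $\nu(F_yF_{y'})=|\ip v{v'}|^2$. As $\mu\to0$, we have $F_y\to Q_v$ and $F_{y'}\to Q_{v'}$ in $L^2$. This proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:GG}]
If $\tau(I)<\infty$, a trace-preserving $J$ is unital. Passing to $P\mapsto I-\phi(I-P)$, we may therefore assume that $2c\le\tau(I)$. By \eqref{eq:dist}, $\phi$ preserves orthogonality.

\emph{Case 1: $p=2$ and $2c<\tau(I)$.} For $\NN=\MM$ this is the theorem of \cite{QWWY}. We give a proof for general $\NN$, using the linear extension of \cite{Mo}. If $G$ is a projection with $\tau(G)>c$, then $\PPP_c(G\MM G)$ spans a dense subspace of $L^2(G\MM G)$. Indeed, let a self-adjoint $Y$ be orthogonal to it. Differentiating $\tau(Ye^{sK}Pe^{-sK})=0$ shows that $Y$ commutes with $\PPP_c(G\MM G)$, which generates the factor $G\MM G$. So $Y$ is a scalar, and hence zero. As $\phi$ preserves inner products, it extends to a *-preserving linear isometry $T:L^2(\MM)\to L^2(\NN)$.

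Let $E\perp F$ have traces at most $c$. For $P\in\PPP_c(\MM)$ orthogonal to $E$, density with $G=I-P$ gives $T(E)\phi(P)=0$. Density with $G=I-E$ then gives $T(E)T(F)=0$. Taking $E+F\in\PPP_c(\MM)$ shows that $T(E)$ is a projection. By additivity, both statements extend to all finite projections. Lemma \ref{lem:yeadon} now gives $T(E)=J(E)$ and $\nu\circ J=\tau$.

\emph{Case 2: $p\neq2$ and $\PPP_c(\MM)$ has higher rank.} Write $\phi=X_0+WBJ$ as in Theorem \ref{thm:G}. For orthogonal $P,Q\in\PPP_c(\MM)$,
\[
 \phi(P)+\phi(Q)=|\phi(P)-\phi(Q)|=BJ(P+Q).
\]
The left side is a projection. So $B=J(I)$, $\nu\circ J=\tau$, and $\phi(P)\le J(P+Q)$. If $2c<\tau(I)$, the infimum of $P+Q$ over all $Q\perp P$ is $P$. Normal Jordan *-homomorphisms preserve infima of projections, so $\phi(P)\le J(P)$. The traces agree, and hence $\phi(P)=J(P)$.

If $2c=\tau(I)$, then $J(I)=I$ and $2\phi(P)-I=WJ(2P-I)$. Let $E_1,E_2,E_3$ be mutually orthogonal small projections of equal trace. Each $WJ(E_i)-WJ(E_j)$ is a difference of two values of $\phi$, so it is self-adjoint. Applying \eqref{eq:three} to the elements $WJ(E_i)$ and to their adjoints shows that $WJ(E_1)$ is self-adjoint. By additivity, $WJ(E)=J(E)W^*$ for every projection $E$. Thus $W$ is a self-adjoint unitary commuting with $J(\MM)$, and $Z=(I+W)/2$ has the required property.

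\emph{Case 3: $p\neq2$ and $\PPP_c(\MM)$ consists of minimal projections.} Rescale the traces so that $c=1$. By Lemma \ref{lem:rankone}, $\phi$ is an $L^2$-isometry. If $\tau(I)>2$, Case 1 applies. If $\tau(I)=2$, the linear extension of $\phi$ to $M_2(\C)$ is unital and sends projections to projections. It is therefore a trace-preserving Jordan *-homomorphism, and we take $Z=I$.
\end{proof}

\begin{remark}\label{rem:G}
A Gaussian process embeds any real Hilbert space, up to scaling, isometrically into a commutative $L^p$-space. If $p=2$, or if $\PPP_c(\MM)$ does not have higher rank, the $L^p$-distance on $\PPP_c(\MM)$ is proportional to the $L^2$-distance. So $\PPP_c(\MM)$ then embeds isometrically into $L^p(\NN)$ with $\NN$ abelian. There is no nonzero Jordan *-homomorphism from $\MM$ into such an algebra. Thus the conclusion of Theorem \ref{thm:G} fails in every case that it excludes.

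If $\tau(I)=1$ and $s$ is the Clifford map of Remark \ref{rem:U}, then $P\mapsto\frac12(I+s(2P-I))$ is an $L^2$-isometry from $\PPP_{1/2}(\MM)$ into $\PPP_{1/2}(\NN)$. Its increments have scalar modulus, so Theorem \ref{thm:GG}(2) fails for $p=2$ unless $\MM=M_2(\C)$. Finally, $P\mapsto P\oplus(I-P)$, with values in $M_2(\MM)$, shows that a nontrivial projection $Z$ can occur even when $\NN$ is a factor.
\end{remark}

\end{document}
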